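\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Pseudo-Hermitian Gaussian matrices near the real axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

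\begin{abstract}
We study Gaussian $N\times N$ matrices that are self-adjoint for an indefinite form of signature $(p,q)$. Simulations in the physics literature indicate that for $p=q$ they have order $\sqrt N$ real eigenvalues, with local statistics different from those of Ginibre's ensembles. We prove both statements. The number of real eigenvalues is asymptotically normal with mean $(2/\pi)^{3/2}\sqrt N$, and the spectrum near the real axis converges to an explicit Pfaffian point process with algebraically decaying correlations. For $p-q$ of order $\sqrt N$ we obtain a family of limits that joins this process to the sine process. Real eigenvalues beyond the $p-q$ forced ones disappear at the sharp threshold $p-q=\sqrt{N\log N}$. The proofs adapt the Wronskian structure of planar symplectic ensembles: a Gaussian transform reduces the skew product to the Hilbert transform, which is then inverted by a Christoffel-Darboux formula.
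\end{abstract}

\maketitle

\section{Introduction}

The symmetries of a non-Hermitian random matrix are most visible near the real axis. For Ginibre's real and quaternion matrices, this part of the spectrum is well understood \cite{EKS,FN,BS,Kan}. We consider another basic source of a conjugation symmetric spectrum, namely self-adjointness for an indefinite form. Let $p\ge q\ge1$, $N:=p+q$, $\nu:=p-q$, and
\begin{equation}\label{model}
X:=HJ,\qquad J:=\operatorname{diag}(\mathbf 1_p,-\mathbf 1_q),
\end{equation}
where $H$ is a GUE matrix with density proportional to $e^{-\tr H^2/2}$. Equivalently, $X$ has density proportional to $e^{-\tr XX^*/2}$ on the space of \emph{pseudo-Hermitian} matrices, those with $X^*=JXJ$. Its non-real eigenvalues come in conjugate pairs, and the number $\NN$ of its real eigenvalues is at least $\nu$.

Pseudo-Hermiticity underlies $\mathcal{PT}$-symmetric quantum mechanics \cite{Mos} and is a symmetry of the Wilson Dirac operator \cite{DSV}. It defines one of the $38$ non-Hermitian symmetry classes \cite{KSUS,KR}. What is known about \eqref{model} comes from three lines of work in physics.

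Xiao, Kawabata, Luo, Ohtsuki and Shindou \cite{Xiao} simulated the case $p=q$, which they call class $\mathrm A+\eta$. They observed that $\E\NN$ grows like $\sqrt N$ and that the number variance of the real eigenvalues is proportional to the mean. They also found level statistics different from those of the real Ginibre ensemble, and proposed these as a separate universality class.

Following the numerical study \cite{JK}, Feinberg and Riser \cite{FR} computed the macroscopic density by planar diagrams when $\nu$ is proportional to $N$. In their solution the fraction of real eigenvalues is $\nu/N$. This approximation cannot detect $o(N)$ further real eigenvalues.

The closest work is that of Kieburg, Verbaarschot and Zafeiropoulos \cite{KVZ1,KVZ2} and of Kieburg \cite{Kie}. They found the joint eigenvalue density and its Pfaffian structure at finite $N$. Their asymptotic analysis concerns the limit relevant to lattice QCD, in which $\nu$ is fixed, the diagonal blocks of $X$ are multiplied by a factor of order $N^{-1/2}$, and one looks near the origin.

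To our knowledge, the following questions about \eqref{model} have remained open.
\begin{itemize}
\item \textbf{Question 1.} Does the square-root law hold, and with which constant and which fluctuations? For which signatures is $\NN=\nu$ with high probability?
\item \textbf{Question 2.} What is the limiting point process near the real axis, and how does it depend on the signature?
\end{itemize}

Our approach comes from the Wronskian structure of planar symplectic ensembles, found by Akemann, Byun and Kang \cite{ABK} and developed by Byun, Ebke and Seo \cite{BES}. Up to Gaussian factors, the limiting pre-kernels of the symplectic Ginibre ensemble are
\begin{equation}\label{wronskian}
\int_E W(f_{z'},f_z)(u)\,du=\iint_{E^2}f_z'(u)f_{z'}'(v)\sgn(u-v)\,du\,dv,
\end{equation}
where $f_z(u)=\frac12\erfc(\sqrt2(z-u))$ and $E$ is $\R$ or $(-\infty,0)$. Thus a planar kernel is the Gaussian transform of an elementary skew kernel on the line. In \cite{BES}, limits of Wronskian form are derived from a generalised Christoffel-Darboux formula \cite{BE}, which ties the skew kernel to the kernel of a determinantal ensemble. We show that both ideas have counterparts for \eqref{model}, already at finite $N$, and use them to answer the two questions.

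\section{Discussion of the main results}

\subsection{The number of real eigenvalues}

We begin with an exact description of the imaginary parts.

\begin{thm}\label{Thm_im}\textbf{\textup{(Law of the imaginary parts)}}
Let $s_1,\dots,s_q$ be the singular values of a $p\times q$ matrix of independent standard complex Gaussians. Start independent Brownian motions at the points $\sqrt2\,s_j$, absorb them at the origin, and let $\beta_j$ be their positions at time $1$. Then the multiset of imaginary parts of the eigenvalues of $X$ has the same law as
\[
\{\pm\beta_1/2,\dots,\pm\beta_q/2\}\quad\text{together with $\nu$ zeros}.
\]
Moreover, $(\NN-\nu)/2$ is distributed as a sum of $q$ independent Bernoulli variables.
\end{thm}

Write $\mathsf c(k):=\erfc(k/\sqrt2)$ for the probability that the motion started at $k\ge0$ is absorbed. Our answer to Question 1 is as follows.

\begin{thm}\label{Thm_count}\textbf{\textup{(Square-root law and threshold)}}
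Let $N\to\infty$.
\begin{itemize}
\item[(i)] If $\nu/\sqrt N\to a\in[0,\infty)$, then
\begin{align*}
\frac{\E\NN}{\sqrt N}&\to a+\frac2\pi\int_a^\infty\mathsf c(k)\sqrt{1-a^2/k^2}\,dk,\\
\frac{\Var\NN}{\sqrt N}&\to\frac4\pi\int_a^\infty\mathsf c(k)(1-\mathsf c(k))\sqrt{1-a^2/k^2}\,dk,
\end{align*}
and $(\NN-\E\NN)/\sqrt{\Var\NN}$ converges in law to a standard Gaussian.
\item[(ii)] For all $p>q$ we have $\mathbb P(\NN>\nu)\le\frac N{2\nu}e^{-\nu^2/(2N)}$. Hence $\mathbb P(\NN=\nu)\to1$ if $\nu\ge\sqrt{N\log N}$. If $\nu\le(1-\epsilon)\sqrt{N\log N}$ for a fixed $\epsilon\in(0,1)$, then $\mathbb P(\NN=\nu)\to0$.
\end{itemize}
\end{thm}

For $a=0$, and in particular for $p=q$, the integrals are elementary and give
\[
\E\NN\sim\Big(\frac2\pi\Big)^{3/2}\sqrt N,\qquad\frac{\Var\NN}{\E\NN}\to2(\sqrt2-1)=0.828\ldots
\]
The corresponding constants for real Ginibre matrices are $\sqrt{2/\pi}$ and $2-\sqrt2$, see \cite{EKS,FN}.

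\subsection{Scaling limits on the real axis}

Let $R_N(\mathbf x;\mathbf z)$, with $\mathbf x\in\R^m$ and $\mathbf z\in\C_+^l$, be the joint intensity of $m$ real eigenvalues and $l$ eigenvalues in the upper half-plane $\C_+$. In the normalisation \eqref{model} no rescaling will be needed. Put
\[
\varpi(z):=i\sqrt{2\pi}\,\sgn(\im z)\,e^{-2(\im z)^2}.
\]
Given three kernels $D,S,I$, we define
\begin{equation}\label{Pf form}
R[D,S,I](\mathbf x;\mathbf z):=\prod_{j=1}^l\varpi(z_j)\,\Pf\begin{pmatrix}[K^{rr}(x_i,x_j)]&[K^{rc}(x_i,z_j)]\\-[K^{rc}(x_i,z_j)]^T&[K^{cc}(z_i,z_j)]\end{pmatrix},
\end{equation}
where
\begin{gather*}
K^{rr}(x,x')=\begin{pmatrix}D(x,x')&S(x,x')\\-S(x',x)&I(x,x')\end{pmatrix},\qquad
K^{rc}(x,z)=\begin{pmatrix}D(x,z)&D(x,\bar z)\\-S(z,x)&-S(\bar z,x)\end{pmatrix},\\
K^{cc}(z,z')=\begin{pmatrix}D(z,z')&D(z,\bar z')\\D(\bar z,z')&D(\bar z,\bar z')\end{pmatrix}.
\end{gather*}
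A function of one variable is regarded as a kernel through $D(z,z')=D(z-z')$.

\begin{thm}\label{Thm_bulk}\textbf{\textup{(Real bulk scaling limit)}}
Let $\nu/\sqrt N\to a\in[0,\infty)$, and let $b_N\in\R$ satisfy $b_N/\sqrt N\to b\in(-1,1)$. Set
\[
\alpha:=\frac a{\sqrt{1-b^2}},\qquad r_\alpha(k):=\begin{cases}1,&0\le k\le\alpha,\\\mathsf c(k),&k>\alpha.\end{cases}
\]
Then for all $m$ and $l$, $R_N(b_N+\mathbf x;b_N+\mathbf z)$ converges locally uniformly to $R[D,S,I](\mathbf x;\mathbf z)$, where
\begin{equation}\label{DSI}
\begin{gathered}
D(d)=-\frac1{\pi^2}\int_\alpha^\infty e^{-k^2/2}\sin(kd)\,dk,\qquad S(d)=\frac1\pi\int_0^\infty r_\alpha(k)\cos(kd)\,dk,\\
I(d)=\int_0^\infty r_\alpha(k)\,(1-\mathsf c(k))\,e^{k^2/2}\sin(kd)\,dk.
\end{gathered}
\end{equation}
The last integral is improper, and is only needed for real $d$.
\end{thm}

With $g_z(u):=\pi^{-1/2}e^{-(z-u)^2}$, the first kernel can be written as
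\begin{equation}\label{D transform}
D(z-z')=-\frac1{\pi^2}\,\mathrm{p.v.}\!\iint_{\R^2}g_z(u)g_{z'}(v)\,\frac{\cos\alpha(u-v)}{u-v}\,du\,dv.
\end{equation}
This is the counterpart of \eqref{wronskian}. For $\alpha=0$, the Hilbert kernel takes the place of the sign function.

\begin{rmk*}[Balanced signature]
For $\alpha=0$, the real eigenvalues have density $S(0)=\sqrt2\,\pi^{-3/2}$, and the non-real ones have density $\pi^{-1}\erf(\sqrt2\,|\im z|)$. A constant real density and this error function profile were found in \cite{KVZ2} by letting the lattice spacing grow after the QCD limit. Two real eigenvalues at distance $d$ have joint intensity $R_2(d)=S(0)^2-S(d)^2-D(d)I(d)$. Integration by parts in \eqref{DSI} gives $D\sim-\pi^{-2}d^{-1}$, $S\sim\sqrt2\,\pi^{-3/2}d^{-2}$ and $I\sim4\pi^{-1}d^{-3}$ at infinity. Also $I(0+)=\sqrt{\pi/2}$. Therefore
\[
R_2(d)\sim\frac{|d|}{\sqrt{2\pi^3}}\quad(d\to0),\qquad R_2(d)-S(0)^2\sim\frac2{\pi^3d^4}\quad(d\to\infty).
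\]
In the real Ginibre ensemble the second quantity has Gaussian decay \cite{FN,BS}. So the two classes are indeed different.
\end{rmk*}

\begin{rmk*}[Transition to the sine process]
As $\alpha\to\infty$ we have, uniformly for real $d$,
\[
S(d)=\frac{\sin\alpha d}{\pi d}+o(1),\qquad D(d)=O(\alpha^{-1}e^{-\alpha^2/2}),\qquad I(d)=O(\alpha^{-1}e^{\alpha^2/2}).
\]
For $l=0$, each term of \eqref{Pf form} contains equally many factors $D$ and $I$. Hence the real points, rescaled by $\alpha/\pi$, converge to the sine process.
\end{rmk*}

Our results concern the Gaussian ensemble. We do not treat other entry distributions, the edges $b=\pm1$, or the local statistics for $\nu\gg\sqrt N$.

\subsection*{Organisation of the paper}
Section~\ref{Sec_prelim} introduces the Gaussian transform and derives the finite-$N$ Pfaffian structure. Section~\ref{Sec_count} contains the proofs of Theorems~\ref{Thm_im} and~\ref{Thm_count}. In Section~\ref{Sec_bulk} we establish the Christoffel-Darboux formula and prove Theorem~\ref{Thm_bulk}.

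\section{Preliminaries}\label{Sec_prelim}

We write $\PP$ for the polynomials and $\PP_n$ for those of degree less than $n$. The Vandermonde determinant is $\Delta$, and $\widehat F(k)=\int F(x)e^{-ikx}dx$. If $\gamma$ is a standard real Gaussian and $k\ge0$, then
\begin{equation}\label{mgf}
\E e^{-k|\gamma|}=e^{k^2/2}\mathsf c(k),\qquad\E e^{k|\gamma|}=e^{k^2/2}(2-\mathsf c(k)).
\end{equation}
Define the bounded odd function
\[
\varepsilon(d):=\E\frac1{d+i\gamma}=\sqrt{\pi/2}\,\sgn(d)\,e^{d^2/2}\mathsf c(|d|),\qquad d\ne0.
\]
The Fourier transform of $d/(d^2+\gamma^2)$ is $-i\pi\sgn(k)e^{-|k\gamma|}$. Hence
\begin{equation}\label{eps hat}
\widehat\varepsilon(k)=-i\pi\sgn(k)e^{k^2/2}\mathsf c(|k|),\qquad\varepsilon(d)=\int_0^\infty e^{k^2/2}\mathsf c(k)\sin(kd)\,dk.
\end{equation}
The skew product of our ensemble is
\[
\langle F,G\rangle:=\iint_{\R^2}F(x)G(x')\varepsilon(x'-x)\,dx\,dx'+\int_\C F(z)G(\bar z)\varpi(z)\,d^2z.
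\]
Let $\omega$ be the antisymmetric measure on $\C^2$ for which $\langle F,G\rangle=\int F(\lambda)G(\lambda')\,\omega(d\lambda,d\lambda')$.

\begin{lem}\label{Lem_transform}
Let $F,G\in e^{-z^2/2}\PP$. Let $\chi$ be a bounded positive measurable function on $[0,\infty)$ with $\chi(0)=1$, and put $\varphi(z)=\chi(|\im z|)^{1/2}$. Then
\[
\langle\varphi F,\varphi G\rangle=\frac1{2i}\int_\R\widehat F(k)\widehat G(-k)\sgn(k)\,e^{k^2/2}\,\widetilde\chi(|k|)\,dk.
\]
Here $\widetilde\chi(k):=\E\chi(\beta/2)$, where $\beta$ is the position at time $1$ of a Brownian motion started at $k$ and absorbed at $0$.
\end{lem}

\begin{proof}
By Plancherel's theorem, the first integral in the skew product is $\frac1{2\pi}\int\widehat F(k)\widehat G(-k)\widehat\varepsilon(k)\,dk$. Moreover,
\[
\int_\R F(x+iy)G(x-iy)\,dx=\frac1{2\pi}\int_\R\widehat F(k)\widehat G(-k)e^{-2ky}\,dk.
\]
So the second integral has the same form as the first, with $\widehat\varepsilon(k)$ replaced by
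\[
-2i\sqrt{2\pi}\int_0^\infty e^{-2y^2}\sinh(2ky)\chi(y)\,dy=-i\pi e^{k^2/2}\int_0^\infty\frac{e^{-(t-k)^2/2}-e^{-(t+k)^2/2}}{\sqrt{2\pi}}\,\chi(t/2)\,dt.
\]
For $k>0$, the fraction is the density of $\beta$ on $(0,\infty)$. The atom of $\beta$ at $0$ is supplied by \eqref{eps hat}.
\end{proof}

Let $w(u):=e^{-u^2}$, and define the \emph{Gaussian transform} by $T\psi(z):=\int_\R g_z(u)\psi(u)\,du$. Its Fourier multiplier is $e^{-k^2/4}$, and it acts on polynomials as $e^{\partial^2/4}$. Completing the square shows that for $f\in\PP$,
\begin{equation}\label{T poly}
T\big[(e^{-\partial^2/2}f)(2\,\cdot)\,w\big](z)=2^{-1/2}f(z)e^{-z^2/2}.
\end{equation}
In particular, $T$ maps $w\PP_N$ onto $e^{-z^2/2}\PP_N$. Taking $\chi=1$ in Lemma~\ref{Lem_transform}, we obtain the identity on which the paper rests:
\begin{equation}\label{Hilbert}
\langle T\psi,T\phi\rangle=\mathrm{p.v.}\!\iint_{\R^2}\frac{\psi(u)\phi(v)}{v-u}\,du\,dv,\qquad\psi,\phi\in w\PP.
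\end{equation}

The next formula is due to Kieburg, Verbaarschot and Zafeiropoulos \cite{KVZ1,KVZ2}. We give an independent proof based on \eqref{Hilbert}. Its second step is modelled on the partial Schur decomposition in \cite{EKS}.

\begin{prop}\label{Prop_joint}
There is a constant $Z\ne0$ such that for every bounded measurable symmetric function $\Phi$ of the eigenvalues,
\begin{equation}\label{joint}
\E\Phi=\frac1Z\int\Phi(\lambda)\Delta(\lambda)\,e^{-\sum_j\lambda_j^2/2}\prod_{j=1}^q\omega(d\lambda_{2j-1},d\lambda_{2j})\prod_{m=1}^\nu\lambda_{2q+m}^{m-1}\,d\lambda_{2q+m}.
\end{equation}
The last $\nu$ variables are integrated over $\R$.
\end{prop}

\begin{proof}
\emph{Step 1: polynomials.} Let $\Phi$ be a symmetric polynomial and put $\Psi:=e^{-\nabla^2/2}(\Delta\Phi)$, which is antisymmetric. We apply \eqref{T poly} and \eqref{Hilbert}. Since $T$ is symmetric and preserves monic polynomials of each degree, the integral in \eqref{joint} is a fixed non-zero multiple of
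\[
\int_{\R^N}\Psi(2u)\prod_{j=1}^q\frac1{u_{2j}-u_{2j-1}}\prod_{m=1}^\nu u_{2q+m}^{m-1}\;e^{-|u|^2}\,du.
\]
Let $u''=(u_1,u_3,\dots,u_{2q-1})$, and let $u'$ consist of the other $p$ variables. Antisymmetrising the two products in $u'$ gives the Cauchy-Vandermonde determinant
\[
\pm\frac{\Delta(u')\Delta(u'')}{\prod_{i,j}(u'_i-u''_j)}=\pm\frac{\Delta(u')^2\Delta(u'')^2}{\Delta(u)}.
\]
So the integral is a fixed non-zero multiple of $\E(\Psi/\Delta)(U)$. Here $U$ is block diagonal, with independent GUE blocks of sizes $p$ and $q$ and entry variance $2$. For $\Phi=1$ we have $\Psi=\Delta$. We may therefore choose $Z$ so that the right-hand side of \eqref{joint} defines a measure $\mu_{p,q}$ of total mass one on unordered configurations. A priori this measure is complex valued.

On the other hand,
\[
\E X_{ij}X_{kl}=\delta_{il}\delta_{jk}J_{ii}J_{jj}=\E U_{ij}U_{kl}-\E H_{ij}H_{kl}.
\]
By Wick's formula, $\E\Phi(X)=\E(e^{-\square/2}\Phi)(U)$, where $\square$ is the Laplacian on Hermitian matrices. Its radial part is $\Delta^{-1}\nabla^2\Delta$. Thus \eqref{joint} holds for polynomials.

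\emph{Step 2: removing a conjugate pair.} Let $\mathcal I$ be the manifold of complex lines $\C v$ with $v^*Jv=0$. The group $U(p)\times U(q)$ acts transitively on $\mathcal I$ and preserves the law of $X$. The flow $e^{itX}$ preserves $\mathcal I$, so it defines a Gaussian vector field there. The zeros of this field are the eigenlines of $X$ lying in $\mathcal I$. Almost surely the spectrum is simple, and then these are exactly the eigenlines with non-real eigenvalue.

At a unit vector $v$ spanning a point of $\mathcal I$, take an orthonormal basis that starts with $v$ and ends with $Jv$. The value of the field is given by the $2N-3$ real coordinates in the first column of $X$ below the diagonal. Conditionally on their vanishing,
\[
X=\begin{pmatrix}z&*&*\\0&X'&*\\0&0&\bar z\end{pmatrix},
\]
where $z$ has density proportional to $e^{-|z|^2}$ and $X'$ is an independent copy of our ensemble with signature $(p-1,q-1)$. The derivative of the field is the map induced by $i(X-z)$ on the tangent space $\C^{N-2}\oplus i\R$. Its real determinant has modulus $2|\im z|\,|\det(z-X')|^2$. The Kac-Rice formula gives, for bounded measurable $\Theta$,
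\begin{equation}\label{descent}
\E\sum_{\im\lambda_j>0}\Theta(\lambda_j;\lambda\setminus\{\lambda_j,\bar\lambda_j\})=c\int_{\C_+}\im z\;e^{-|z|^2}\,\E\big[|\det(z-X')|^2\,\Theta(z;\operatorname{spec}X')\big]\,d^2z
\end{equation}
with a constant $c>0$. Now $\Delta(z,\bar z,\lambda')=(\bar z-z)\Delta(\lambda')\prod_j|z-\lambda_j'|^2$ for conjugation symmetric $\lambda'$. Hence $\mu_{p,q}$ and $\mu_{p-1,q-1}$ also satisfy \eqref{descent}, with some constant $c'\ne0$.

\emph{Step 3: induction on $q$.} For $q=0$, \eqref{joint} is the GUE density. Suppose that it holds for $(p-1,q-1)$, and let $\mathbb P$ be the law of the spectrum of $X$. By Step 2, the measure $\sigma:=\mathbb P-\theta\mu_{p,q}$ with $\theta=c/c'$ is carried by real configurations. Both $\mathbb P$ and $|\mu_{p,q}|$ integrate $\exp(\epsilon\sum|\lambda_j|^2)$ for small $\epsilon$. So Step 1 gives, for small $|t|$,
\[
\int e^{-t\sum\lambda_j^2}\,d\sigma=(1-\theta)\,\E e^{-t\tr X^2}=(1-\theta)(1+2t)^{-(p^2+q^2)/2}(1-2t)^{-pq}.
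\]
The left-hand side is analytic for $\re t>0$, in particular at $t=1/2$. This forces $\theta=1$. Then $\sigma$ is a measure on real configurations with Gaussian tails and vanishing moments, so $\sigma=0$.
\end{proof}

Choose bases $(e_j)$ of $e^{-z^2/2}\PP_N$ and $(h_m)$ of $\PP_\nu$. By \eqref{joint} and de Bruijn's formula \cite{dB}, for bounded $\varphi$,
\begin{equation}\label{deBruijn}
\E\prod_j\varphi(\lambda_j)=\frac{\Pf M_\varphi}{\Pf M},\qquad M_\varphi:=\begin{pmatrix}[\langle\varphi e_j,\varphi e_k\rangle]&[\int_\R\varphi e_jh_m]\\-[\int_\R\varphi e_jh_m]^T&0\end{pmatrix},\qquad M:=M_1.
\end{equation}
These matrices have size $N+\nu=2p$. For $\mathbf u,\mathbf v\in\C^{2p}$, put $\{\mathbf u,\mathbf v\}:=\mathbf v^TM^{-1}\mathbf u$ and $\mathbf u\wedge\mathbf v:=\mathbf u\mathbf v^T-\mathbf v\mathbf u^T$. Let
\[
\mathbf e(z):=\big((e_j(z))_j;\,0\big),\qquad\mathbf h(x):=\Big(\Big(\int_\R\varepsilon(x'-x)e_j(x')\,dx'\Big)_j;\,(h_m(x))_m\Big).
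\]
The Pfaffian structure now follows by the standard expansion, as in \cite{BS,Kie}.

\begin{lem}\label{Lem_Pf}
We have $R_N=R[D_N,S_N,I_N]$, where
\begin{gather*}
D_N(z,z')=\{\mathbf e(z),\mathbf e(z')\},\qquad S_N(z,x)=\{\mathbf e(z),\mathbf h(x)\},\\
I_N(x,x')=\{\mathbf h(x),\mathbf h(x')\}+\varepsilon(x-x').
\end{gather*}
\end{lem}

\begin{proof}
Take $\varphi=1+\chi$, where $\chi$ vanishes in the open lower half-plane. Then $R_N$ is the coefficient of $\prod\chi(x_i)\prod\chi(z_j)$ in \eqref{deBruijn}. We have
\begin{align*}
M_\varphi-M&=\int_\R\chi(x)\,\mathbf e(x)\wedge\mathbf h(x)\,dx+\int_{\C_+}\chi(z)\varpi(z)\,\mathbf e(z)\wedge\mathbf e(\bar z)\,d^2z\\
&\quad+\iint_{x<x'}\chi(x)\chi(x')\varepsilon(x'-x)\,\mathbf e(x)\wedge\mathbf e(x')\,dx\,dx'.
\end{align*}
The ratio $\Pf(M+\sum t_i\mathbf u_i\wedge\mathbf v_i)/\Pf M$ is affine in each $t_i$. The coefficient of $t_1\cdots t_n$ is the Pfaffian of the brackets of $\mathbf u_1,\mathbf v_1,\dots,\mathbf u_n,\mathbf v_n$. So the first two integrals produce \eqref{Pf form} without the term $\varepsilon$ in $I_N$. The third allows us, for disjoint pairs of real points, to replace the vectors $\mathbf e(x),\mathbf h(x),\mathbf e(x'),\mathbf h(x')$ by $\mathbf e(x),\mathbf e(x')$ with weight $\varepsilon(x'-x)$. In the expansion of the Pfaffian, pairing $\mathbf h(x)$ with $\mathbf h(x')$ makes the same replacement with weight $-\{\mathbf h(x),\mathbf h(x')\}$. The two weights add up to $-I_N(x,x')$.
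\end{proof}

\section{The number of real eigenvalues}\label{Sec_count}

\subsection{Strategy of the proof: reduction to the Laguerre ensemble}

By Lemma~\ref{Lem_transform}, functions of the imaginary part act as multipliers in the Fourier variable. This turns the Pfaffian \eqref{deBruijn} into a determinant. Let $\ell_n(x)$ be the orthonormal Laguerre functions for the weight $x^\nu e^{-x}$, and set
\[
f(x):=\erfc\sqrt x,\qquad f_{mn}:=\int_0^\infty f\,\ell_m\ell_n\,dx,\qquad\mathsf F:=[f_{mn}]_{0\le m,n<q}.
\]

\begin{proof}[Proof of Theorem~\ref{Thm_im}]
Take $\varphi$ as in Lemma~\ref{Lem_transform}, $e_j=\partial^je^{-z^2/2}$ for $0\le j<N$, and $h_m=x^m$ for $0\le m<\nu$. Since $\varphi=1$ on $\R$, the border of $M_\varphi$ does not depend on $\chi$. Its rows with $j\ge\nu$ vanish, and the others form an invertible triangular matrix. Hence $\Pf M_\varphi$ is a fixed multiple of $\Pf[\langle\varphi e_j,\varphi e_{j'}\rangle]_{\nu\le j,j'<N}$.

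As $\widehat e_j(k)=\sqrt{2\pi}(ik)^je^{-k^2/2}$, Lemma~\ref{Lem_transform} shows that the entries with $j+j'$ even vanish. The Pfaffian is therefore a fixed multiple of
\[
\det\Big[\int_0^\infty k^{2\nu+2m+2n+1}e^{-k^2/2}\,\widetilde\chi(k)\,dk\Big]_{0\le m,n<q}.
\]
The variables $s_j^2$ have density proportional to $\Delta(x)^2\prod x_j^\nu e^{-x_j}$. Andr\'eief's identity with $x=k^2/2$ thus gives
\[
\E\prod_{\im\lambda_j>0}\chi(\im\lambda_j)=\E\prod_{j=1}^q\widetilde\chi(\sqrt2\,s_j)=\E\prod_{j=1}^q\chi(\beta_j/2).
\]
This identifies the law of the imaginary parts. The $j$-th motion is absorbed with conditional probability $f(s_j^2)$, so
\[
\E\,t^{(\NN-\nu)/2}=\E\prod_j\big(1+(t-1)f(s_j^2)\big)=\det\big(1+(t-1)\mathsf F\big).
\]
The eigenvalues of $\mathsf F$ lie in $[0,1]$, and they are the parameters of the Bernoulli variables.
\end{proof}

\subsection{The square-root law}

We need the Laguerre density near the origin, uniformly in $\nu$.

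\begin{prop}\label{Prop_Laguerre}
For $0<r<1$ and $t\ge0$, put $B=1+r+t(1-r)$ and $A=\sqrt{B^2-4r}$. Then
\begin{equation}\label{generating}
G(r,t):=\sum_{n\ge0}r^n\int_0^\infty e^{-tx}\ell_n(x)^2\,dx=\frac1A\Big(\frac2{A+B}\Big)^\nu.
\end{equation}
If $\Lambda\to\infty$, $\Lambda=o(q)$ and $\nu/\Lambda\to\kappa<\infty$, then for every continuous, exponentially decaying $\chi$ on $[0,\infty)$,
\begin{equation}\label{Laguerre limit}
\frac1\Lambda\sum_{n<q}\int_0^\infty\chi\Big(\frac{qx}{\Lambda^2}\Big)\ell_n(x)^2\,dx\to\int_{\kappa^2/4}^\infty\chi(x)\frac{\sqrt{4x-\kappa^2}}{2\pi x}\,dx.
\end{equation}
\end{prop}

We first deduce Theorem~\ref{Thm_count}.

\begin{proof}[Proof of Theorem~\ref{Thm_count}]
(i) With $\Lambda=\sqrt q$, $\kappa=\sqrt2\,a$ and $x=k^2/2$, \eqref{Laguerre limit} becomes
\begin{equation}\label{Laguerre k}
\frac1{\sqrt N}\sum_{n<q}\int\chi\,\ell_n^2\,dx\to\frac1\pi\int_a^\infty\chi(k^2/2)\sqrt{1-a^2/k^2}\,dk.
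\end{equation}
This gives the limit of $\E\NN=\nu+2\tr\mathsf F$. Next,
\[
\tfrac14\Var\NN=\tr(\mathsf F-\mathsf F^2)=\sum_{n<q}\int f(1-f)\ell_n^2\,dx+\sum_{n<q\le m}f_{mn}^2,
\]
so we must show that the last sum is $o(\sqrt N)$.

The Laguerre polynomial of degree $m$ is an eigenfunction, with eigenvalue $m$, of the Dirichlet form $\int(\phi')^2x^{\nu+1}e^{-x}dx$. Evaluating this form on $f$ times the polynomial of degree $n$, we find
\[
\sum_{m\ge0}(m-n)f_{mn}^2=\int xf'(x)^2\ell_n^2\,dx=\frac1\pi\int e^{-2x}\ell_n^2\,dx.
\]
When we sum over $n<q$, the terms with $m<q$ cancel. Hence $\sum_{n<q\le m}(m-n)f_{mn}^2=O(\sqrt N)$ by \eqref{Laguerre k}. It follows that the terms with $m-n>N^{1/4}$ contribute $O(N^{1/4})$ to $\sum_{n<q\le m}f_{mn}^2$. The other terms involve at most $N^{1/4}$ values of $n$, and each value contributes at most $1$. This proves the variance formula. The variance diverges, so the central limit theorem for Bernoulli sums applies.

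(ii) Let $\delta=\nu/N$ and $r=1-\delta^2$. Since $f(x)\le e^{-x}$, \eqref{generating} gives
\[
\mathbb P(\NN>\nu)\le\tr\mathsf F\le r^{-q}G(r,1)=\frac{(1+\delta)^{-p}(1-\delta)^{-q}}{2\delta}\le\frac{e^{-N\delta^2/2}}{2\delta}.
\]
The last step uses $(1+\delta)\log(1+\delta)+(1-\delta)\log(1-\delta)\ge\delta^2$.

Now let $\nu\le(1-\epsilon)\sqrt{N\log N}$. As $\mathbb P(\NN=\nu)\le e^{-\tr\mathsf F}$, it suffices to show that $\tr\mathsf F\to\infty$. By \eqref{Laguerre k} and a subsequence argument, we may assume that $\nu/\sqrt N\to\infty$. By \eqref{Laguerre limit} with $\Lambda=\nu$, the expected number of $s_j^2$ below $(1+\epsilon)\nu^2/(4q)$ is at least $c_\epsilon\nu$. For large $N$ this level is at most $\frac{1-\epsilon}2\log N$. Therefore $\tr\mathsf F\ge c_\epsilon'\,\nu N^{-(1-\epsilon)/2}(\log N)^{-1/2}\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Laguerre}]
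The Hille-Hardy formula \cite[\S18.18]{DLMF} reads
\[
\sum_nr^n\ell_n(x)^2=\frac{r^{-\nu/2}}{1-r}\,e^{-x\frac{1+r}{1-r}}\,\mathrm I_\nu\Big(\frac{2x\sqrt r}{1-r}\Big).
\]
The modified Bessel function has Laplace transform
\[
\int_0^\infty e^{-sx}\mathrm I_\nu(x)\,dx=(s^2-1)^{-1/2}\big(s+\sqrt{s^2-1}\big)^{-\nu},\qquad s>1.
\]
Together these give \eqref{generating}.

For fixed $s,t>0$, evaluate $G$ at $(e^{-s/q},tq/\Lambda^2)$. There $\Lambda A\to2\sqrt{st}$ and $B=2+o(1/\Lambda)$, so
\[
\frac1\Lambda G\Big(e^{-s/q},\frac{tq}{\Lambda^2}\Big)\to\frac{e^{-\kappa\sqrt{st}}}{2\sqrt{st}}=\iint_{\substack{\sigma,x>0\\4\sigma x>\kappa^2}}\frac{e^{-s\sigma-tx}}{\pi\sqrt{4\sigma x-\kappa^2}}\,d\sigma\,dx.
\]
The left-hand side is the Laplace transform of a positive measure in the variables $(n/q,\,qx/\Lambda^2)$. By the continuity theorem, these measures converge weakly after multiplication by any $e^{-s\sigma-tx}$. Integrating $\chi(x)$ over $\sigma<1$ gives \eqref{Laguerre limit}.
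\end{proof}

\section{Scaling limits on the real axis}\label{Sec_bulk}

\subsection{Strategy of the proof: a Christoffel-Darboux formula}

We first write the kernels of Lemma~\ref{Lem_Pf} as Gaussian averages. Choose $e_j=T\psi_j$ and $h_m=T^{-1}\eta_m$, where $(\psi_j)$ and $(\eta_m)$ are bases of $w\PP_N$ and $\PP_\nu$. With $\CC\psi(v):=\int_\R\frac{\psi(u)}{u-v}\,du$, put
\[
\bpsi(u):=\big((\psi_j(u))_j;\,0\big)\quad(u\in\R),\qquad\bxi(v):=\big((\CC\psi_j(v))_j;\,(\eta_m(v))_m\big)\quad(v\notin\R).
\]
Let $\zeta$ have independent centred Gaussian real and imaginary parts, of variances $\frac12$ and $1$ respectively. Then
\begin{equation}\label{averages}
\mathbf e(z)=\int_\R g_z(u)\bpsi(u)\,du,\qquad\mathbf h(x)=\E\,\bxi(x+\zeta).
\end{equation}
In the second identity, the first $N$ coordinates agree by the definition of $\varepsilon$. The last $\nu$ agree because $\E\eta(x+\zeta)=e^{-\partial^2/4}\eta(x)$ for polynomials $\eta$.

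It remains to compute the brackets of $\bpsi$ and $\bxi$. Let $P_n$ be the orthonormal Hermite polynomials for $w$, let $Q_n:=\CC(wP_n)$, and let $K_n(u,v):=\sum_{j<n}P_j(u)P_j(v)$. For two sequences $A_n$ and $B_n$ of functions, write
\[
L_n^{AB}(u,v):=\sqrt{n/2}\,\big(A_n(u)B_{n-1}(v)-A_{n-1}(u)B_n(v)\big).
\]
The classical Christoffel-Darboux formula is $L_n^{PP}=(u-v)K_n$. Multiplying by $w(v)$ and taking the Cauchy transform in $v$ gives the discrete Wronskian identity
\begin{equation}\label{Casoratian}
L_n^{PQ}(v,v)=-1,\qquad L_n^{QP}(v,v)=1.
\end{equation}
Expressions of this kind are familiar from averages of ratios of characteristic polynomials \cite{BSt}.

\begin{lem}\label{Lem_CD}\textup{(Christoffel-Darboux formula for the pseudo-Hermitian kernel)}
With all $L$ evaluated at $(u,v)$,
\begin{align}
\{\bpsi(u),\bpsi(v)\}&=-\frac{2L_p^{PP}L_q^{PP}}{u-v}\,w(u)w(v),\label{CD1}\\
\{\bpsi(u),\bxi(v)\}&=-\frac{L_p^{PP}L_q^{PQ}+L_p^{PQ}L_q^{PP}}{u-v}\,w(u),\label{CD2}\\
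\{\bxi(u),\bxi(v)\}&=-\frac{L_p^{PP}L_q^{QQ}+L_p^{QQ}L_q^{PP}+L_p^{QP}L_q^{PQ}+L_p^{PQ}L_q^{QP}+2}{2(u-v)}.\label{CD3}
\end{align}
\end{lem}

\begin{proof}
For a polynomial $\phi$, orthogonality shows that
\begin{equation}\label{pull}
\phi\,Q_n-\CC(w\phi P_n)\ \text{ is a polynomial of degree at most }\deg\phi-n-1.
\end{equation}
In particular, it vanishes if $\deg\phi\le n$.

Write $\bxi=\frac12(\bxi'+\bxi'')$, where $\bxi'=((\CC\psi_j);(2\eta_m))$ and $\bxi''=\CC\bpsi$. Both vectors jump by $2\pi i\bpsi$ across $\R$. If $\bxi'_+$ denotes the boundary value from above, \eqref{Hilbert} gives
\[
M=\frac12\int_\R\bpsi\wedge\bxi'_+\,du.
\]
The coordinates of $\bxi'$ span $\CC(w\PP_N)+\PP_\nu$. By \eqref{pull}, this space contains the $2p$ functions $P_jQ_q$ and $P_jQ_{q-1}$ with $j<p$. So there is a square matrix $V$ with
\[
V\bxi'=(P_jQ_q,\,P_jQ_{q-1})_{j<p},\qquad V\bpsi=w\,(P_jP_q,\,P_jP_{q-1})_{j<p},
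\]
where the second identity follows by taking jumps. By \eqref{Casoratian} and orthonormality, $VMV^T$ is a direct sum of $p$ copies of $-\frac1{\sqrt{2q}}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Hence $V$ is invertible, and
\[
\{\bxi'(u),\bxi'(v)\}=-2K_pL_q^{QQ},\qquad\{\bpsi(u),\bxi'(v)\}=-2w(u)K_pL_q^{PQ}.
\]
Taking the jump in $v$ gives \eqref{CD1}.

Next we take Cauchy transforms of \eqref{CD1}, written as $-2w(u)w(v)K_qL_p^{PP}$. The polynomial $K_q$ has degree less than $p$ in each variable, so by \eqref{pull} it can be moved outside the transforms:
\[
\{\bpsi(u),\bxi''(v)\}=-2w(u)K_qL_p^{PQ},\qquad\{\bxi''(u),\bxi''(v)\}=-2K_qL_p^{QQ}.
\]
This proves \eqref{CD2}. Finally,
\[
\{\bxi''(u),\bxi'(v)\}=-2\int_\R\frac{w(s)L_p^{PP}(s,v)L_q^{PQ}(s,v)}{(s-u)(s-v)}\,ds=-2\,\frac{Y(u)-Y(v)}{u-v},
\]
where $Y$ is the Cauchy transform in $s$ of the numerator. Since $L_q^{PQ}(\cdot,v)$ has degree at most $p$, \eqref{pull} shows that $Y(u)-L_p^{QP}(u,v)L_q^{PQ}(u,v)$ does not depend on $u$. By \eqref{Casoratian},
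\[
\{\bxi''(u),\bxi'(v)\}=-2\,\frac{L_p^{QP}L_q^{PQ}+1}{u-v}.
\]
The fourth bracket follows by antisymmetry, and the average of the four is \eqref{CD3}.
\end{proof}

\subsection{Real bulk scaling limit}

From now on we work under the assumptions of Theorem~\ref{Thm_bulk}. We write $d=u-v$, $\varsigma=\sgn\im u$ and $\varsigma'=\sgn\im v$.

\begin{prop}\label{Prop_limit}
Shift all arguments by $b_N$. Then the Gaussian averages \eqref{averages} of the kernels \eqref{CD1}, \eqref{CD2} and \eqref{CD3} converge locally uniformly to the corresponding averages of
\begin{equation}\label{limits}
-\mathrm{p.v.}\frac{\cos\alpha d}{\pi^2d},\qquad\frac{\varsigma'\cos\alpha d}{\pi id},\qquad\frac{\varsigma\varsigma'\cos\alpha d-1}d.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Thm_bulk}]
By Lemma~\ref{Lem_Pf} and Proposition~\ref{Prop_limit}, it remains to evaluate the averages of \eqref{limits}. In each case, averaging over the two real directions multiplies the mode $e^{ikd}$ by $e^{-k^2/2}$.

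The first kernel equals $-\pi^{-2}\int_\alpha^\infty\sin(kd)\,dk$ as a distribution. This gives $D$, and also \eqref{D transform}. The second equals
\[
\frac1\pi\int_0^\alpha\cos(kd)\,dk+\frac1\pi\int_\alpha^\infty e^{-i\varsigma'kd}\,dk.
\]
Averaging over $\im v$ multiplies $\cos(k\re d)$ by $e^{k^2/2}$ in the first integral and, by \eqref{mgf}, by $e^{k^2/2}\mathsf c(k)$ in the second. This gives $S$.

The third kernel equals
\[
-\int_0^\alpha\sin(kd)\,dk+i(\varsigma-\varsigma')\Big(\int_0^\alpha\cos(kd)\,dk+\int_\alpha^\infty e^{i\varsigma kd}\,dk\Big).
\]
When $\varsigma\ne\varsigma'$, we have $\im d=\varsigma\rho$ with $\rho=|\im u|+|\im v|$. On averaging over $\im u$ and $\im v$, the three integrands therefore become $\sin(k\re d)$ times
\[
-e^{k^2},\qquad\E\sinh(k\rho)=2e^{k^2}(1-\mathsf c(k)),\qquad-\E e^{-k\rho}=-e^{k^2}\mathsf c(k)^2.
\]
So the full average at the real points $x,x'$ is
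\[
\int_0^\alpha e^{k^2/2}(1-2\mathsf c(k))\sin k(x-x')\,dk-\int_\alpha^\infty e^{k^2/2}\mathsf c(k)^2\sin k(x-x')\,dk.
\]
Adding $\varepsilon(x-x')$ in the form \eqref{eps hat}, we obtain $I$.
\end{proof}

To prove Proposition~\ref{Prop_limit}, we split the Hermite functions into travelling waves. Let $Q_n^\pm$ be the entire continuation of $Q_n$ from $\pm\im v>0$, and put $E_n^\pm:=\pm(2\pi i)^{-1}e^{v^2/2}Q_n^\pm$. Then
\begin{equation}\label{waves}
P_n(v)=e^{v^2/2}\big(E_n^+(v)+E_n^-(v)\big),\qquad Q_n(v)=2\pi i\varsigma'e^{-v^2/2}E_n^{\varsigma'}(v).
\end{equation}
For signs $\sigma,\tau$, abbreviate $L_n^{\sigma\tau}:=L_n^{E^\sigma E^\tau}$. The next lemma is a form of the Plancherel-Rotach asymptotics.

\begin{lem}\label{Lem_PR}
There is $\delta>0$ with the following property. Let $n\in\{p,q\}$ and $\mathbb D_N:=\{|v-b_N|\le\delta\sqrt N\}$. For a suitable primitive $\theta_n$ of $\sqrt{2n-v^2}$ that is real on $\R\cap\mathbb D_N$,
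\[
L_n^{\sigma\tau}(u,v)=e^{i\sigma\theta_n(u)+i\tau\theta_n(v)}A_n^{\sigma\tau}(u,v).
\]
The amplitudes are bounded on $\mathbb D_N^2$ uniformly in $N$, and $A_n^{\sigma\tau}(b_N+u,b_N+v)\to\frac{\sigma-\tau}{4\pi i}$ for fixed $u,v$.
\end{lem}

\begin{proof}
Rodrigues' formula and the identity $(u-v)^{-1}=i\int_0^\infty e^{-ik(u-v)}dk$, valid for $\im v>0$, give
\[
Q_n^+(v)=\gamma_n\int_0^\infty k^ne^{-k^2/4+ikv}\,dk,\qquad\gamma_{n-1}/\gamma_n=i\sqrt{2n}.
\]
For real $v$ with $v^2<2n$, move the path so that it runs from $0$ to $iv$ and then horizontally to the right. Along this path the modulus of the integrand increases up to the non-degenerate saddle point $k_*=iv+\sqrt{2n-v^2}$ and decreases afterwards. Laplace's method therefore applies, uniformly for $v/\sqrt{2n}$ in a small complex neighbourhood of $b$.

The $v$-derivative of the exponent at the saddle is $ik_*=-v+i\theta_n'(v)$. So on $\mathbb D_N$,
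\[
E_n^+(v)=\rho_ne^{i\theta_n(v)}\big(\mathcal A(v/\sqrt{2n})+O(n^{-1})\big),\qquad\frac{E_{n-1}^+(v)}{E_n^+(v)}=\frac{i\sqrt{2n}}{k_*}+O(n^{-1}).
\]
Here $\mathcal A$ is holomorphic and zero-free. We choose $\rho_n>0$ and the constant in $\theta_n$ so that $\mathcal A(b)=1$. The functions $E_n^-(v)=\overline{E_n^+(\bar v)}$ are obtained by reflection.

At bounded distance from $b_N$, the ratio $E_{n-1}^\pm/E_n^\pm$ tends to $b\pm i\sqrt{1-b^2}$. Hence
\[
A_n^{\sigma\tau}=\sqrt{n/2}\,\rho_n^2\big(i(\tau-\sigma)\sqrt{1-b^2}+o(1)\big)
\]
there, and $A_n^{\sigma\tau}=O(\sqrt n\rho_n^2)$ on $\mathbb D_N^2$. By \eqref{Casoratian}, $L_n^{+-}(v,v)=(2\pi i)^{-1}$. Thus $\sqrt{n/2}\,\rho_n^2\to(4\pi\sqrt{1-b^2})^{-1}$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_limit}]
We first remove the singularity at $u=v$. For \eqref{CD2} and \eqref{CD3}, the variable $v$ has a planar Gaussian density, so $1/|u-v|$ is integrable. For \eqref{CD1}, antisymmetry lets us replace the weight $g_z(u)g_{z'}(v)$ by $\frac12(g_z(u)g_{z'}(v)-g_{z'}(u)g_z(v))$. After division by $u-v$, this is still smooth with Gaussian decay. All these weights are controlled uniformly when the external points range over a compact set. So it is enough to study the numerators.

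\emph{Contribution from outside $\mathbb D_N^2$.} The Hermite functions $w^{1/2}P_j$ with $j\le N$ are bounded by $1$, and their derivatives are $O(\sqrt N)$. For $j\le n\le N$, \eqref{pull} therefore gives
\[
|P_jQ_n|=|\CC(wP_jP_n)|\le C\sqrt N\qquad\text{on }\C\setminus\R.
\]
For $n<j\le n+\nu+1$, the three-term recurrence gives the same bound with an extra factor $(2+2|v|)^{\nu+1}$. Hence all numerators in Lemma~\ref{Lem_CD}, with their factors $w$, are bounded by
\[
CN^2\big((2+2|u|)(2+2|v|)\big)^{\nu+1}.
\]
Outside $\mathbb D_N^2$ we have $|u-b_N|^2+|v-b_N|^2\ge\delta^2N$. Since $\nu=O(\sqrt N)$, the Gaussian weights make this contribution $O(e^{-cN})$.

\emph{Contribution from $\mathbb D_N^2$.} Insert \eqref{waves} into Lemma~\ref{Lem_CD}. The factors $e^{\pm u^2/2}$, $e^{\pm v^2/2}$ and $w$ cancel, and the numerators become linear combinations of products $L_p^{\sigma\tau}L_q^{\sigma'\tau'}$. In the variable $v$, such a product carries the phase $e^{i(\tau\theta_p+\tau'\theta_q)(v)}$. Call it \emph{slow} if $\tau=-\tau'$ and \emph{fast} otherwise, and likewise in $u$.

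The derivative $\theta_p'-\theta_q'=2\nu/(\theta_p'+\theta_q')$ is bounded on $\mathbb D_N$, and it tends to $\alpha$ at bounded distance from $b_N$. So a slow phase is bounded by $e^{C|\im v|}$. If $v$ is an argument of $\bxi$, one of the two factors comes from $Q$, and a fast phase must have $\tau=\tau'=\varsigma'$. Since $\re(\theta_p'+\theta_q')\ge c\sqrt N$, it is then bounded by $e^{-c\sqrt N|\im v|}$ and tends to zero pointwise. If $v$ is an argument of $\bpsi$, it is real and all phases have modulus one. In particular, the numerators are bounded by $Ce^{C|\im u|+C|\im v|}$, and dominated convergence applies.

By Lemma~\ref{Lem_PR}, a product can only have a non-zero limit if $\tau=-\sigma$ and $\tau'=-\sigma'$. It is then either slow in both variables or fast in both. The fast products vanish in the limit. For \eqref{CD2} and \eqref{CD3} we have just seen this, and for \eqref{CD1} it follows from the Riemann-Lebesgue lemma. The sum of the products that are slow in both variables is
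\[
\Sigma:=\sum_{\sigma,\tau}L_p^{\sigma\tau}L_q^{-\sigma,-\tau}\to\frac{e^{i\alpha d}+e^{-i\alpha d}}{4\pi^2}=\frac{\cos\alpha d}{2\pi^2}.
\]
Each of the four terms of $\Sigma$ occurs exactly once in each of \eqref{CD1}, \eqref{CD2} and \eqref{CD3}. By \eqref{waves}, the three kernels may thus be replaced by
\[
-\frac{2\Sigma}d,\qquad-\frac{2\pi i\varsigma'\Sigma}d,\qquad-\frac{(2\pi i)^2\varsigma\varsigma'\Sigma+2}{2d}.
\]
Their limits are \eqref{limits}.
\end{proof}

\end{document}
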